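\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bK}{\bm{K}}
\newcommand{\bC}{\bm{C}}
\newcommand{\bW}{\bm{W}}
\newcommand{\bU}{\bm{U}}
\newcommand{\bI}{\bm{I}}
\newcommand{\bG}{\bm{\Gamma}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\title{Keeping the Largest Coefficients:\\
The Mallat--Zeitouni Problem with $\ell_1$ and Concave Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

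\begin{document}
\maketitle

\begin{abstract}
We consider an encoder that expands a real Gaussian vector in an orthonormal basis and keeps the $k$ largest coefficients of each realization. Mallat and Zeitouni asked whether the principal components form the best basis for this purpose. We prove that they do when the discarded coefficients are measured in the $\ell_1$ norm, or by any nondecreasing concave function of their magnitudes. This holds for every dimension, every covariance matrix and every $k$, and for a nonsingular source every optimal basis is an eigenbasis. The best previous comparison lost a constant factor. For squared error, the loss in the original conjecture, we prove the case in which one coefficient is discarded, which completes dimension three. The general squared-error case remains open. As an application, we identify the basis that optimizes the standard compressed sensing guarantee for a Gaussian source.
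\end{abstract}

\section{Introduction}

\emph{Nonlinear approximation} represents a signal by a few coefficients that are selected after the signal is seen. Given a source $\bx\sim\cN(0,\bK)$ in $\RR^d$ and an orthogonal matrix $\bW$, a \emph{top-$k$ autoencoder} computes the latent vector $\by=\bW^\top\bx$, sets all but its $k$ largest entries in magnitude to zero, and multiplies the result by $\bW$. If discarding a coefficient of magnitude $z$ costs $\rho(z)$, for a nondecreasing function $\rho$, then the loss is
\begin{equation}\label{eq:loss}
L_k(\by)=\min_{|S|=k}\ \sum_{i\notin S}\rho(|y_i|).
\end{equation}
The design problem is to choose $\bW$ so as to minimize $\EE L_k(\bW^\top\bx)$. Two costs are standard. The choice $\rho(z)=z^2$ gives mean squared error. The choice $\rho(z)=z$ gives the best $k$-term error in $\ell_1$, which is the benchmark for sparse recovery \cite{Candes08,CDD09}.

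If the set $S$ is fixed in advance, the loss depends only on the variances of the latents, and majorization shows that an eigenbasis of $\bK$ is optimal. Mallat and Zeitouni conjectured in 2000 that, for squared error, this basis remains optimal when $S$ is adaptive \cite{MZ11}; see also \cite[Open Problem 1.1]{Bandeira16}. The difficulty is that \eqref{eq:loss} depends on the joint law of the latents. One would like to replace them with independent variables of the same variances. An example of van Handel shows that this replacement can increase the loss, for both of the standard costs \cite{MZ11,LT18}. Correlation among the latents can therefore help, and one must show that it never makes up for the variance concentration that a rotation gives away.

We show this for every concave $\rho$. Bhadane, Wagner and Acharya \cite{BWA21} solve a nonconvex autoencoding problem by comparing the diagonal of the latent covariance matrix with its eigenvalues, and conclude that this matrix is diagonal at an optimum. Their comparison gives our base case $k=0$ but does not apply directly to \eqref{eq:loss} for $k\ge1$, where we study the \emph{gradient} of the expected loss. At a worst counterexample the gradient commutes with the latent covariance. The diagonals of the two matrices and of their products are then averages of eigenvalues, with the doubly stochastic weights that underlie the Schur--Horn theorem. We prove an inequality among these diagonals that holds for every Gaussian vector, and show that such averages can satisfy it only if the latents are uncorrelated.

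Our results are the following.
\begin{itemize}
\item For every concave cost, including $z^p$ with $0<p\le1$, the principal components are exactly optimal. There is no restriction on $d$, $k$ or $\bK$.
\item If $\bK$ is nonsingular, every optimal encoder decomposes the source into principal components.
\item For $k=d-1$, the principal components are optimal for every nondecreasing cost. This proves the original conjecture for $k=d-1$ and, together with \cite{MZ11}, for $d=3$.
\end{itemize}
We do not prove the original conjecture for $2\le k\le d-2$.

\textbf{Related Work.} Mallat and Zeitouni \cite{MZ11} prove their conjecture for $k=1$ by combining \v{S}id\'ak's inequality with majorization. Gordon, Litvak, Sch\"utt and Werner \cite{GLSW06} compare minima of dependent and independent Gaussians, which yields the case $k=d-1$ up to a factor $2$ for $\ell_1$ error and $6$ for squared error. Kunisky \cite{Kunisky26} studies which correlations are extremal for such minima. The closest work is that of Litvak and Tikhomirov \cite{LT18}. For all $k$ and all costs $z^p$, they compare dependent and independent coordinates up to a factor $6(cp)^p$ with $c$ an absolute constant. With majorization, this gives optimality of the principal components up to that factor for $p\le2$. Theorem~\ref{thm:main} replaces the factor by $1$ for $p\le1$. Gao, Ji and Liu \cite{GJL26} show that the principal components retain the optimal energy up to a factor $1+O(k^{-1/2})$. All of these comparisons describe the competing basis through its variances alone. For criteria that depend only on the variances, optimality by majorization is classical in transform coding \cite{GZV00}.

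\textbf{Notation.} Matrices and vectors are in bold, and their entries are not. We write $g,g_1,g_2,\dots$ for independent standard normal variables and $\varphi_v$ for the $\cN(0,v)$ density. Deleting coordinate $i$ from $\by$ gives $\by_{-i}$, and deleting row and column $i$ from $\bC$ gives $\bC_{-i}$.

\textbf{Organization.} Section~\ref{sec:framework} states and proves the main theorem. Section~\ref{sec:explicit} treats $\ell_p$ error and squared error, and Section~\ref{sec:cs} gives the application to compressed sensing. The classical results that we use are stated in Appendix~\ref{app:review}.

\section{Top-$k$ Autoencoding with a Concave Loss}\label{sec:framework}

Call $\rho:[0,\infty)\to[0,\infty)$ a \emph{concave cost} if it is continuous, concave, nondecreasing and not identically zero, with $\rho(0)=0$. The expected loss depends on $\bW$ only through the latent covariance $\bC=\bW^\top\bK\bW$. For a positive semidefinite $\bC$ with eigenvalues $\sigma_1^2,\dots,\sigma_d^2$, define
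\[
D_k(\bC)=\EE_{\by\sim\cN(0,\bC)}L_k(\by),\qquad
D_k^*(\bC)=\EE L_k(\sigma_1g_1,\dots,\sigma_dg_d),\qquad
\Delta_k=D_k-D_k^*.
\]
Since $\bC$ and $\bK$ have the same eigenvalues, $D_k^*(\bC)$ is the expected loss of the principal components, and $\Delta_k(\bC)$ is the excess loss of $\bW$.

\subsection{Optimality of the Principal Components}

\begin{theorem}\label{thm:main}
Let $\rho$ be a concave cost and let $1\le k<d$. Then $\Delta_k(\bC)\ge0$ for every positive semidefinite $\bC$. If $\bC$ is positive definite, equality holds only when $\bC$ is diagonal. Thus every eigenbasis of $\bK$ minimizes $\EE L_k(\bW^\top\bx)$ over orthogonal $\bW$, and for nonsingular $\bK$ there are no other minimizers.
\end{theorem}

\begin{proof}
Every concave cost has the form $\rho(z)=\int_{(0,\infty]}\min(z,t)\,\omega(dt)$ for a nonzero positive measure $\omega$. The set of the $k$ largest magnitudes attains the minimum in \eqref{eq:loss} for all costs at once, so $\Delta_k$ is linear in $\rho$. It therefore suffices to prove both assertions for
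\[
\rho(z)=\min(z,t),\qquad t\in(0,\infty].
\]
Let $\tau_i$ be the smaller of $t$ and the $k$th largest of $\{|y_j|\}_{j\ne i}$. Then
\begin{equation}\label{eq:threshold}
L_k(\by)=L_k(\by_{-i})+\min(|y_i|,\tau_i),
\end{equation}
and hence $\partial_iL_k(\by)=\sgn(y_i)\bm1[|y_i|<\tau_i]$ almost everywhere. Differentiating the Gaussian density shows that $D_k$ is smooth on the positive definite cone. Let $\bG=\bG(\bC)$ denote $\sqrt{2\pi}$ times its gradient with respect to the trace inner product on symmetric matrices.

We will minimize $\Delta_k$ over all $\bC$, allowing the eigenvalues to vary along with the eigenvectors. The argument has four parts.

\medskip\noindent\textbf{(1). The off-diagonal entries of the gradient are constrained.}

\begin{lemma}\label{lem:gradient}
For every positive definite $\bC$ and every $i$,
\begin{equation}\label{eq:key}
(\bG^2)_{ii}-\Gamma_{ii}^2\le
2\Big(C_{ii}^{-1/2}-\Gamma_{ii}\Big)\Big((\bG\bC)_{ii}(\bC^{-1})_{ii}-\Gamma_{ii}\Big),
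\end{equation}
and both factors on the right are nonnegative. If $\bC=\diag(\sigma_1^2,\dots,\sigma_d^2)$, then
\begin{equation}\label{eq:theta}
\Gamma_{aa}=\theta_a/\sigma_a,\qquad\text{where}\quad
\theta_a=\EE\big[1-e^{-\tau_a^2/(2\sigma_a^2)}\big]\in(0,1).
\end{equation}
\end{lemma}

\begin{proof}
Put $c=\sqrt{\pi/2}$. For any matrix $\bm T$, differentiate the identity
\[
D_k\big((\bI+\epsilon\bm T)\bC(\bI+\epsilon\bm T)^\top\big)=\EE L_k(\by+\epsilon\bm T\by)
\]
at $\epsilon=0$, which is permitted because $L_k$ is Lipschitz. This gives
\begin{equation}\label{eq:gradformula}
(\bG\bC)_{ij}=c\,\EE[\partial_iL_k(\by)\,y_j],\qquad
\Gamma_{ij}=c\,\EE[\partial_iL_k(\by)\,(\bC^{-1}\by)_j].
\end{equation}
Fix $i$ and write $\tau=\tau_i$. Given $\by_{-i}$, the variable $y_i$ is normal with variance $v=1/(\bC^{-1})_{ii}$ and mean $\mu=\sum_{j\ne i}\beta_jy_j$, for some constants $\beta_j$. Taking the logarithmic gradient of the factored density, we have
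\begin{equation}\label{eq:score}
(\bC^{-1}\by)_i=\frac{y_i-\mu}{v},\qquad
(\bC^{-1}\by)_j=\big((\bC_{-i})^{-1}\by_{-i}\big)_j-\beta_j\frac{y_i-\mu}{v}\quad(j\ne i).
\end{equation}
Define
\begin{align*}
p_+(z)&=\varphi_v(z-\mu)+\varphi_v(z+\mu)=2\varphi_v(\mu)e^{-z^2/(2v)}\cosh(\mu z/v),\\
p_-(z)&=\varphi_v(z-\mu)-\varphi_v(z+\mu)=2\varphi_v(\mu)e^{-z^2/(2v)}\sinh(\mu z/v),
\end{align*}
and $B(\mu,\tau)=\int_0^\tau p_-(z)\,dz$. Then
\[
\EE[\partial_iL_k\mid\by_{-i}]=B,\qquad
\EE\Big[\partial_iL_k\cdot\frac{y_i-\mu}{v}\,\Big|\,\by_{-i}\Big]=\partial_\mu B=p_+(0)-p_+(\tau).
\]
The quantity $\EE p_+(0)$ is the density of $|y_i|$ at zero, so $c\,\EE p_+(0)=C_{ii}^{-1/2}$. Therefore
\begin{equation}\label{eq:first}
C_{ii}^{-1/2}-\Gamma_{ii}=c\,\EE p_+(\tau)\ge0.
\end{equation}
For diagonal $\bC$ we have $\mu=0$, and \eqref{eq:theta} follows since $0<\tau<\infty$ almost surely.

Next let $q=2\varphi_v(\mu)e^{-\tau^2/(2v)}(\cosh(\mu\tau/v)-1)\ge0$. Using $e^{-z^2/(2v)}\ge e^{-\tau^2/(2v)}$ for $0\le z\le\tau$, we obtain
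\begin{equation}\label{eq:second}
(\bG\bC)_{ii}(\bC^{-1})_{ii}-\Gamma_{ii}
=c\,\EE\Big[\frac{\mu}{v}\int_0^\tau p_-(z)\,dz\Big]\ge c\,\EE q.
\end{equation}

Finally, $B(\mu,\tau)$ is a bounded Lipschitz function of $\by_{-i}$. For $j\ne i$, equation \eqref{eq:score} and Gaussian integration by parts in $\by_{-i}$ give
\[
\Gamma_{ij}=c\,\EE\big[\beta_j\partial_\mu B+p_-(\tau)\,\partial_j\tau\big]-c\,\beta_j\EE[\partial_\mu B]
=c\,\EE[p_-(\tau)\,\partial_j\tau].
\]
Near almost every point, $\tau$ equals $t$ or a single $|y_j|$, so $\sum_{j\ne i}|\partial_j\tau|\le1$. Hence $\sum_{j\ne i}|\Gamma_{ij}|\le c\,\EE|p_-(\tau)|$. The inequality $\sinh^2u\le2\cosh u\,(\cosh u-1)$ says that $p_-(\tau)^2\le2p_+(\tau)q$. By Cauchy--Schwarz,
\[
(\bG^2)_{ii}-\Gamma_{ii}^2=\sum_{j\ne i}\Gamma_{ij}^2
\le c^2\big(\EE|p_-(\tau)|\big)^2\le2\,\big(c\,\EE p_+(\tau)\big)\big(c\,\EE q\big).
\]
Now apply \eqref{eq:first} and \eqref{eq:second}.
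\end{proof}

\noindent\textbf{(2). For independent latents, the gradient falls quickly with the variance.}
We measure the decay against the rational function
\[
h(x)=\frac{1}{1+x+x^2/3}.
\]

\begin{lemma}\label{lem:crossing}
Let $\sigma_1,\dots,\sigma_d>0$, let $\theta_a$ be as in \eqref{eq:theta}, and let $b>0$. If $\theta_a>h(b\sigma_a)$ and $\sigma_{a'}\le\sigma_a$, then $\theta_{a'}>h(b\sigma_{a'})$.
\end{lemma}

\begin{proof}
Let $\bar F(z)=\PP(\tau_a>z)$, and define
\[
\Theta(\sigma)=\EE\big[1-e^{-\tau_a^2/(2\sigma^2)}\big]
=\int_0^\infty\bar F(z)\frac{z}{\sigma^2}e^{-z^2/(2\sigma^2)}dz,
\qquad
\Theta_0(\sigma)=\int_0^\infty e^{-\sigma z}\,ze^{-z^2/2}dz.
\]
Passing from $\tau_a$ to $\tau_{a'}$ replaces $\sigma_{a'}|g_{a'}|$ by the stochastically larger $\sigma_a|g_a|$. Thus $\theta_{a'}\ge\Theta(\sigma_{a'})$, while $\theta_a=\Theta(\sigma_a)$.

We first compare $\tau_a$ with an exponential variable. Since $\Theta_0$ decreases continuously from $1$ to $0$, there is an $r>0$ with $\Theta_0(r\sigma_a)=\theta_a$. Equivalently,
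\[
\int_0^\infty\big(\bar F(z)-e^{-rz}\big)\,ze^{-z^2/(2\sigma_a^2)}dz=0.
\]
By Proposition~\ref{prop:ifra}, $-z^{-1}\log\bar F(z)$ is nondecreasing; the truncation at $t$ only sets it to $+\infty$ for $z\ge t$. The integrand is therefore nonnegative on an initial interval and nonpositive afterwards. Replacing $\sigma_a$ by $\sigma_{a'}$ multiplies it by a positive nonincreasing function of $z$, which makes the integral nonnegative. Hence
\begin{equation}\label{eq:expcompare}
\theta_a=\Theta_0(r\sigma_a),\qquad\theta_{a'}\ge\Theta_0(r\sigma_{a'}).
\end{equation}

It remains to show, for each $\alpha>0$, that $\{\sigma>0:\Theta_0(\sigma)>h(\alpha\sigma)\}$ is an initial interval of $(0,\infty)$. The lemma then follows from \eqref{eq:expcompare} with $\alpha=b/r$. Integration by parts gives $\Theta_0(\sigma)=1-\sigma e^{\sigma^2/2}\int_\sigma^\infty e^{-z^2/2}dz$. Writing $x=\alpha\sigma$, we see that $\Theta_0(\sigma)-h(x)$ has the sign of
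\[
\Psi(\sigma)=\alpha\Big(1+\frac x3\Big)h(x)\,e^{-\sigma^2/2}-\int_\sigma^\infty e^{-z^2/2}dz,
\]
whose derivative is
\[
\Psi'(\sigma)=e^{-\sigma^2/2}h(x)^2\Big[\Big(1-\frac{2\alpha^2}{3}\Big)(1+x)+\Big(1-\frac{\alpha^2}{3}\Big)\frac{x^2}{3}\Big].
\]
The bracket is positive if $\alpha^2\le3/2$ and negative if $\alpha^2\ge3$. Otherwise it changes sign once, from negative to positive. So $\Psi$ decreases and then increases, with either phase possibly empty. Since $\Psi(\sigma)\to0$ as $\sigma\to\infty$, it is negative throughout the increasing phase. Thus $\{\Psi>0\}$ is an initial interval.
\end{proof}

\noindent\textbf{(3). Interior minimizers are diagonal.}
The next lemma shows that the profile $h$ is already too steep to be compatible with \eqref{eq:key}.

\begin{lemma}\label{lem:pair}
For distinct $x,x'>0$,
\[
\Big(\frac{h(x)}{x}-\frac{h(x')}{x'}\Big)^2>2\big(xh(x)-x'h(x')\big)\Big(\frac1{x'^2}-\frac1{x^2}\Big).
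\]
\end{lemma}

\begin{proof}
Put $s=x+x'$, $u=xx'/3$, $E=1+s+s^2/3$ and $H=h(x)h(x')$. Then $1/H=E+(1+s)u+u^2$ and
\begin{gather*}
\frac{h(x')}{x'}-\frac{h(x)}{x}=\frac{(x-x')(E-u)H}{xx'},\qquad
xh(x)-x'h(x')=(x-x')(1-u)H,\\
\frac1{x'^2}-\frac1{x^2}=\frac{(x-x')s}{(xx')^2}.
\end{gather*}
The claim is therefore that $P=(E-u)^2-2s(1-u)/H$ is positive. Expanding,
\[
P=1-\frac{s^2}{3}+\frac{s^4}{9}-2u\Big(E-\frac{s^3}{3}\Big)+(1+2s^2)u^2+2su^3.
\]
Dropping the last term and using $u^2\ge u/3-1/36$ yields
\[
36P\ge35-14s^2+4s^4-12u(5+6s-2s^3).
\]
The right side is affine in $u$, and $0\le12u\le s^2$, so it suffices to check the endpoints. At $u=0$ it is at least $35-49/4>0$. At $12u=s^2$ it equals
\[
35+(4s^4-19s^2)+(2s^5-6s^3)\ge35-\frac{361}{16}-6>0,
\]
where we used that $2s^5-6s^3$ has minimum $-\frac{12}{5}(9/5)^{3/2}>-6$ on $s>0$.
\end{proof}

\begin{lemma}\label{lem:interior}
Every positive definite local minimizer of $\Delta_k$ is diagonal.
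\end{lemma}

\begin{proof}
Let $\bC$ be such a minimizer. Orthogonal conjugation leaves $D_k^*$ unchanged, so $\tr(\bG(\bm\Omega\bC-\bC\bm\Omega))=0$ for every skew-symmetric $\bm\Omega$. Hence $\bG$ commutes with $\bC$, and for some orthogonal $\bU$,
\[
\bC=\bU\diag(\sigma_a^2)\bU^\top,\qquad\bG=\bU\diag(\gamma_a)\bU^\top.
\]
Varying each $\sigma_a^2$ with $\bU$ held fixed, and using \eqref{eq:theta} to differentiate $D_k^*$, we find that $\gamma_a=\theta_a/\sigma_a$.

Fix $i$, and let $\av{f}=\sum_aU_{ia}^2f_a$ denote the average under the probability weights $U_{ia}^2$. Inequality \eqref{eq:key} becomes
\begin{equation}\label{eq:averaged}
\av{\gamma^2}-\av{\gamma}^2\le2\big(\av{\sigma^2}^{-1/2}-\av{\gamma}\big)\big(\av{\sigma^2\gamma}\av{\sigma^{-2}}-\av{\gamma}\big).
\end{equation}
Since $0<\theta_a<1$, we can choose $b>0$ so that $\hat\gamma_a=h(b\sigma_a)/\sigma_a$ satisfies $\av{\hat\gamma}=\av{\gamma}$. By Lemma~\ref{lem:crossing}, there is a $\sigma_*>0$ such that $(\gamma_a-\hat\gamma_a)(\sigma_*-\sigma_a)\ge0$ for all $a$. As in the cut criterion of Karlin and Novikoff \cite{KN63}, every nonincreasing $f$ then satisfies
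\[
\av{(\gamma-\hat\gamma)f(\sigma)}=\av{(\gamma-\hat\gamma)(f(\sigma)-f(\sigma_*))}\ge0.
\]
Taking $f(\sigma)=h(b\sigma)/\sigma$ and $f(\sigma)=-\sigma^2$ gives
\[
\av{\gamma^2}\ge\av{\hat\gamma^2}+2\av{(\gamma-\hat\gamma)\hat\gamma}\ge\av{\hat\gamma^2},
\qquad\av{\sigma^2\gamma}\le\av{\sigma^2\hat\gamma}.
\]
Also, by Jensen's inequality and $1-h(x)\le x$,
\[
\av{\sigma^2}^{-1/2}-\av{\gamma}\le\av{(1-h(b\sigma))/\sigma}\le b.
\]
Both factors in \eqref{eq:averaged} are nonnegative, so these three bounds imply
\[
\av{\hat\gamma^2}-\av{\hat\gamma}^2\le2b\big(\av{\sigma^2\hat\gamma}\av{\sigma^{-2}}-\av{\hat\gamma}\big).
\]
Set $x_a=b\sigma_a$, multiply by $2/b^2$, and write each covariance as a sum over pairs:
\[
\sum_{a,a'}U_{ia}^2U_{ia'}^2\left[\Big(\frac{h(x_a)}{x_a}-\frac{h(x_{a'})}{x_{a'}}\Big)^2
-2\big(x_ah(x_a)-x_{a'}h(x_{a'})\big)\Big(\frac1{x_{a'}^2}-\frac1{x_a^2}\Big)\right]\le0.
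\]
By Lemma~\ref{lem:pair}, $\sigma_a$ must be constant on $\{a:U_{ia}\ne0\}$. The $i$th coordinate vector is therefore an eigenvector of $\bC$. This holds for every $i$, so $\bC$ is diagonal.
\end{proof}

\noindent\textbf{(4). A negative infimum would be attained in the interior.}
Take $t=1$. We prove that $\Delta_k\ge0$ for all $0\le k\le d$ by induction on $d$. For $k=d$ the loss vanishes. For $k=0$ we have $D_0(\bC)=\sum_i\psi(C_{ii})$, where $\psi(v)=\EE\min(\sqrt v\,|g|,1)$ is concave. This is a Schur-concave function of the latent variances, so Proposition~\ref{prop:matrix}(a) gives $\Delta_0\ge0$, as in \cite{BWA21}. These cases cover $d=1$.

Now let $1\le k<d$, and suppose that the bounded continuous function $\Delta_k$ has a negative infimum over the positive semidefinite cone.

When $|y_i|\ge1$, coordinate $i$ has the largest possible cost, so $L_k(\by)=L_{k-1}(\by_{-i})$. Since $\PP(|y_i|<1)\le C_{ii}^{-1/2}$, it follows that
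\[
D_k(\bC)\ge D_{k-1}(\bC_{-i})-d\,C_{ii}^{-1/2}.
\]
On the other hand, always keeping the principal component of largest variance and applying interlacing (Proposition~\ref{prop:matrix}(b)) gives $D_k^*(\bC)\le D_{k-1}^*(\bC_{-i})$. By the induction hypothesis, $\Delta_k(\bC)\ge-d\,C_{ii}^{-1/2}$ whenever $C_{ii}>0$. Minimizing sequences are thus bounded, and the infimum is attained at some $\bC$.

If $C_{ii}=0$ for some $i$, then $\Delta_k(\bC)=\Delta_k(\bC_{-i})\ge0$. If $\bC$ has rank at most $k$, then $D_k^*(\bC)=0$ and again $\Delta_k(\bC)\ge0$. So $\bC$ has a positive diagonal and rank greater than $k$. Suppose that it is singular. The function
\[
\sum_i|y_i|-L_k(\by)=\max_{|S|=k}\Big[\sum_{i\in S}|y_i|+\sum_{i\notin S}\max(|y_i|-1,0)\Big]
\]
is convex, so its mean does not decrease when independent centered noise is added to $\by$. Hence
\[
D_k(\bC+\epsilon\bI)-D_k(\bC)\le\sqrt{2/\pi}\sum_i\big(\sqrt{C_{ii}+\epsilon}-\sqrt{C_{ii}}\big)=O(\epsilon).
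\]
Choose $a$ with $\sigma_a=0$. For the vector $(\sigma_1g_1,\dots,\sigma_dg_d)$, the rank condition makes $\tau_a$ positive almost surely. By \eqref{eq:threshold} and monotonicity of $L_k$ in the magnitudes, for $0<\epsilon\le1$,
\[
D_k^*(\bC+\epsilon\bI)-D_k^*(\bC)\ge\EE\min(\sqrt\epsilon\,|g_a|,\tau_a)\ge\sqrt\epsilon\;\EE\min(|g_a|,\tau_a).
\]
Thus $\Delta_k(\bC+\epsilon\bI)<\Delta_k(\bC)$ for small $\epsilon$, which is impossible. So $\bC$ is positive definite. By Lemma~\ref{lem:interior} it is diagonal, and then $\Delta_k(\bC)=0$. This contradiction completes the induction.

Scaling extends the inequality $\Delta_k\ge0$ to every finite $t$, and monotone convergence extends it to $t=\infty$. Finally, for any $t\in(0,\infty]$, a positive definite $\bC$ with $\Delta_k(\bC)=0$ is a minimizer of $\Delta_k$, and so is diagonal by Lemma~\ref{lem:interior}.
\end{proof}

\section{Explicit Losses: $\ell_p$ Error and Squared Error}\label{sec:explicit}

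\subsection{$\ell_p$ Error}

The cost $z^p$ is concave for $0<p\le1$. Since Theorem~\ref{thm:main} loses no constant, it passes to Gaussian processes.

\begin{corollary}\label{cor:hilbert}
Let $\bx$ be a centered Gaussian element of a real separable Hilbert space, let $k\ge1$, and let $\rho$ be a concave cost. Among all orthonormal bases, the Karhunen--Lo\`eve basis minimizes the expected cost of all but the $k$ largest coefficients of $\bx$, where the value $+\infty$ is allowed.
\end{corollary}

\begin{proof}
Only infinite dimension needs an argument. Fix a basis and let $\bC_d$ be the covariance of the first $d$ coefficients. For $d>k$, the expected cost in this basis is at least $D_k(\bC_d)\ge D_k^*(\bC_d)$. The covariance operator of $\bx$ is compact, so its compressions $\bC_d$ converge to it in norm. Together with interlacing, this shows that the $a$th largest eigenvalue of $\bC_d$ increases to the $a$th largest eigenvalue of the operator. By monotone convergence, $D_k^*(\bC_d)$ tends to the expected cost in the Karhunen--Lo\`eve basis.
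\end{proof}

Some restriction on the cost is necessary. Let $d=k+2$ and $\bK=\diag(M,\dots,M,1,0)$. As $M\to\infty$, the expected loss of the principal components under the cost $z^p$ tends to $\EE|g|^p$. Rotating the last two coordinates by $45^\circ$ changes the limit to $2^{1-p/2}\EE|g|^p$, which is smaller when $p>2$. The exponents that remain undecided are therefore $1<p\le2$.

\subsection{Squared Error}

When one coefficient is discarded, concavity is not needed. The idea is again to compare a diagonal with a spectrum, but now we use the diagonal of the Cholesky factor.

\begin{theorem}\label{thm:min}
Let $\by\sim\cN(0,\bC)$, where $\bC$ has eigenvalues $\sigma_1^2,\dots,\sigma_d^2$. For every $z>0$,
\[
\PP\big(\min_i|y_i|>z\big)\ge\PP\big(\min_a\sigma_a|g_a|>z\big),
\]
with strict inequality if $\bC$ is positive definite and not diagonal. Consequently, for $k=d-1$ the principal components are optimal for every nondecreasing cost, including squared error.
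\end{theorem}

\begin{proof}
If $\bC$ is singular, the right side is zero. Otherwise write $\bC=\bm T\bm T^\top$ with $\bm T$ lower triangular and $T_{ii}>0$. Given $y_1,\dots,y_{i-1}$, the variable $y_i$ is normal with variance $T_{ii}^2$. Among normal laws of a given variance, the centered one puts the most mass on $[-z,z]$. Conditioning successively,
\[
\PP\big(\min_i|y_i|>z\big)\ge\prod_i\PP(T_{ii}|g|>z)=\exp\sum_i\phi(\log T_{ii}),
\qquad\phi(u)=\log\PP(|g|>ze^{-u}).
\]
The function $\log\PP(|g|>\cdot)$ is concave and strictly decreasing, and $ze^{-u}$ is strictly convex, so $\phi$ is strictly concave. The eigenvalues of $\bm T$ are the $T_{ii}$ and its singular values are the $\sigma_a$. Proposition~\ref{prop:matrix}(c) now gives
\[
\sum_i\phi(\log T_{ii})\ge\sum_a\phi(\log\sigma_a)=\log\PP\big(\min_a\sigma_a|g_a|>z\big).
\]
Equality forces the $T_{ii}$ to be a permutation of the $\sigma_a$. In that case $\sum_iT_{ii}^2=\tr\bC=\sum_{i,j}T_{ij}^2$, so $\bC$ is diagonal. The last assertion holds because $L_{d-1}(\by)=\rho(\min_i|y_i|)$.
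\end{proof}

Mallat and Zeitouni \cite[Lemma 1]{MZ11} proved optimality under squared error for $k=1$. Theorem~\ref{thm:min} thus completes their conjecture for $d=3$. The new case $(d,k)=(3,2)$ is the one in which van Handel's example rules out replacing the latents by independent ones.

\section{Application to Compressed Sensing}\label{sec:cs}

Suppose that we observe $\bm\Phi\bx$, where $\bm\Phi$ is an $m$-by-$d$ matrix of independent $\cN(0,1/m)$ entries, independent of $\bx$. Basis pursuit in the basis $\bW$ returns $\hat\bx=\bW\hat\by$, where $\hat\by$ has the least $\ell_1$ norm among solutions of $\bm\Phi\bW\hat\by=\bm\Phi\bx$. Fix $0<\delta<\sqrt2-1$, and let $\mathcal R$ be the event that $\bm\Phi\bW$ preserves the squared norm of every $2k$-sparse vector to within a factor $1\pm\delta$. By rotational invariance, $\PP(\mathcal R)$ does not depend on $\bW$.

Cand\`es \cite{Candes08} proves that on $\mathcal R$ one has $\|\hat\bx-\bx\|_2\le c_\delta k^{-1/2}L_k(\bW^\top\bx)$, where $\rho(z)=z$ and $c_\delta$ depends only on $\delta$. Averaging over the source,
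\[
\EE\big[\|\hat\bx-\bx\|_2\bigm|\mathcal R\big]\le c_\delta\,k^{-1/2}D_k(\bW^\top\bK\bW).
\]
By Theorem~\ref{thm:main}, the principal components minimize the right side for all $k$ simultaneously, and for nonsingular $\bK$ only an eigenbasis does so. This is a statement about the guarantee. We make no claim about which basis minimizes the actual error of basis pursuit.

\appendix
\section{Review of Majorization and Failure Rates}\label{app:review}

\begin{definition}[Majorization]
For $\bm a,\bm b\in\RR^d$, write $\bm a\prec\bm b$ if the two vectors have the same sum and, for each $j$, the $j$ largest entries of $\bm a$ sum to no more than the $j$ largest entries of $\bm b$.
\end{definition}

If $\bm a\prec\bm b$ and $\phi$ is concave, then $\sum_i\phi(a_i)\ge\sum_i\phi(b_i)$; that is, the sum is Schur-concave. For strictly concave $\phi$, equality requires $\bm a$ to be a permutation of $\bm b$ \cite[Chapter 3]{MOA11}.

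\begin{proposition}[{\cite[Chapter 9]{MOA11}}]\label{prop:matrix}
Let $\bC$ be symmetric with eigenvalues $\lambda_1\ge\dots\ge\lambda_d$.
\begin{enumerate}
\item[(a)] (Schur) $(C_{11},\dots,C_{dd})\prec(\lambda_1,\dots,\lambda_d)$.
\item[(b)] (Cauchy) The $j$th largest eigenvalue of $\bC_{-i}$ lies in $[\lambda_{j+1},\lambda_j]$.
\item[(c)] (Weyl) For any nonsingular square matrix, the logarithms of the moduli of the eigenvalues are majorized by the logarithms of the singular values.
\end{enumerate}
\end{proposition}

\begin{definition}[Increasing failure rate average]
A nonnegative random variable $Z$ is \emph{IFRA} if $-z^{-1}\log\PP(Z>z)$ is nondecreasing in $z>0$.
\end{definition}

For $\sigma>0$, the survival function of $\sigma|g|$ is log-concave and equals $1$ at zero, so $\sigma|g|$ is IFRA.

\begin{proposition}[\cite{BEM66}]\label{prop:ifra}
The lifetime of a coherent system with independent IFRA components is IFRA. In particular, every order statistic of finitely many independent IFRA variables, which need not be identically distributed, is IFRA.
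\end{proposition}

\end{document}
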